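\documentclass[a4paper,abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\var}{var}

\title{Locally distinguishing graphs with bounded degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Babai proved Tucker's conjecture that connected, locally finite graphs with infinite motion have distinguishing $2$-colourings. We show that for bounded degrees, two colours break all symmetries locally. For every $\Delta$ there is a constant $m$ such that every connected graph with maximum degree at most $\Delta$ and motion at least $m$ has a $2$-colouring in which the balls of radius $d(x,y)/2+m$ around any two distinct vertices $x,y$ are non-isomorphic. No factor smaller than $1/2$ works for all $\Delta$. In particular, every local limit of the colouring is distinguishing, and the automorphism group acts freely on a subshift with two symbols. This gives a common strengthening of the bounded degree case of Babai's theorem and the finitely generated case of the Gao--Jackson--Seward theorem.
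\end{abstract}

\section{Introduction}

A vertex colouring of a graph $G=(V,E)$ is \emph{distinguishing} if no non-trivial automorphism preserves it. Such colourings go back to Babai \cite{babai77}, and their name to Albertson and Collins \cite{ac}. The \emph{motion} of $G$ is the least number of vertices moved by a non-trivial automorphism, and is infinite if there is no such automorphism.

Tucker \cite{tucker} conjectured that two colours suffice for every connected, locally finite graph with infinite motion. Lehner, Pil\'sniak and Stawiski proved this for maximum degree $\Delta\le 5$ \cite{lps1}, and showed that $O(\sqrt\Delta\log\Delta)$ colours suffice in general \cite{lps2}. Babai \cite{babai} then settled the conjecture. His theorem has been extended to locally compact groups \cite{lehner} and to colourings from lists \cite{lwz}.

These results give no control over how far one has to look in order to tell two vertices apart. In Babai's proof a root is marked, and symmetries are then broken on spheres further and further away from it. Thus the colouring may have arbitrarily large symmetric regions, even if $G$ is vertex transitive.

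In symbolic dynamics and in the theory of tilings one asks for more. A \emph{limit} of a coloured graph is a connected coloured graph in which every ball is isomorphic to a ball of the same radius in the original one. A colouring is \emph{limit aperiodic} if all its limits are distinguishing. Gao, Jackson and Seward \cite{gjs} proved the corresponding statement for groups: every countable group $\Gamma$ acts freely on a non-empty closed invariant subset of $\{0,1\}^\Gamma$. Aubrun, Barbieri and Thomass\'e \cite{abt} found a short probabilistic proof. For connected infinite graphs with maximum degree $\Delta$, \'Alvarez L\'opez and Barral Lij\'o \cite{ab} constructed limit aperiodic colourings with $\Delta$ colours.

This raises the question whether Tucker's conjecture holds for limit aperiodic colourings. Our main result answers it in a quantitative form. Say that a colouring \emph{$m$-separates} two vertices $x$ and $y$ if the coloured balls of radius $d(x,y)/2+m$ around them admit no isomorphism taking $x$ to $y$.

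\begin{thm}
\label{thm:main}
For every $\Delta$ there is a constant $m$ such that every connected graph with maximum degree at most $\Delta$ and motion at least $m$ has a $2$-colouring which $m$-separates any two distinct vertices.
\end{thm}

The graph may be finite or infinite, and nothing is assumed about its growth. The factor $1/2$ cannot be replaced by a smaller constant independent of $\Delta$, see Remark~\ref{rmk:sharp}.

\begin{cor}
\label{cor:limit}
Let $G$ be a connected graph with bounded degrees and infinite motion. Then $G$ has a limit aperiodic $2$-colouring, and $\Aut G$ acts freely on a non-empty closed invariant subset of $\{0,1\}^V$.
\end{cor}

Every infinite finitely generated group has a locally finite Cayley graph with countable automorphism group \cite{ls}, and such a graph has infinite motion \cite{istw}. So Corollary~\ref{cor:limit} contains the theorem of Gao, Jackson and Seward for these groups. The new difficulty for graphs is that a local isomorphism is not determined by the image of one vertex. There may be exponentially many of them on a ball, and they may fix most of its vertices.

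Our methods also apply when the motion is small.

\begin{thm}
\label{thm:general}
For every $\Delta$ there is a constant $m$ such that the following hold for every connected graph $G$ with maximum degree at most $\Delta$.
\begin{enumerate}[label=(\roman*)]
\item There is a $2$-colouring which $m$-separates any two vertices at distance at least $m$.
\item If some $q$-colouring is preserved by no non-trivial automorphism moving fewer than $m$ vertices, then there is a $2q$-colouring which $m$-separates any two distinct vertices.
\end{enumerate}
\end{thm}

In (i), every colour preserving automorphism moves each vertex by a distance less than $m$. Colourings with such a bound were constructed by \'Alvarez L\'opez, Barral Lij\'o and Nozawa \cite{abn} under a growth condition. Part (ii) says that, up to a factor of $2$, the number of colours needed is determined by automorphisms of bounded support.

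The proof of Theorem~\ref{thm:main} has three stages. A sparse partial colouring first confines local isomorphisms to classes of bounded size. A second sparse partial colouring makes the groups acting on these classes nilpotent. Finally, the remaining vertices are coloured at random. The second stage uses Babai's theorem, and hence the classification of finite simple groups. We apply it through a compactness argument and give no estimate for $m$. Marking places by monochromatic patterns is a standard device, see \cite{gjs,lps1}. The use of the local lemma for aperiodicity comes from \cite{aghr,abt}, and our last estimate refines the counting behind the Motion Lemma \cite{rs}.

\section{Preliminaries}

Graphs are simple. Their vertices may carry \emph{labels}, which all automorphisms and isomorphisms have to respect. We prove Theorem~\ref{thm:main} in this generality. Throughout, $\Delta\ge2$ and logarithms are to base $2$. A \emph{constant} is a number depending only on $\Delta$.

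The ball $B(x,r)$ is the subgraph induced by the vertices at distance at most $r$ from $x$. It has at most $\Delta^{r+1}$ vertices. Isomorphisms of balls are required to take centre to centre. If $\varphi\colon B(x,r)\to B(y,r)$ is one and $d(x,v)+r'\le r$, then $\varphi$ restricts to an isomorphism $B(v,r')\to B(\varphi v,r')$. For a permutation group $\Gamma$, we write $\Gamma_{(U)}$ for the pointwise stabiliser of $U$, and $\Gamma^U$ for the group induced on an invariant set $U$.

We need the following form of the Lov\'asz local lemma.

\begin{lem}
\label{lem:lll}
Consider independent random variables, each with finitely many values, and a family of events $A$, each determined by a finite non-empty set $\var(A)$ of variables. Let $0<\delta\le 1/2$, and assume that every variable $v$ satisfies
\[
\sum_{A\colon v\in\var(A)}\Pr(A)\,e^{2\delta|\var(A)|}\le\delta .
\]
Then some assignment of values avoids all the events.
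\end{lem}

\begin{proof}
By compactness we may assume that the family is finite. Put $x_A=\Pr(A)e^{2\delta|\var(A)|}\le 1/2$. Since $1-x\ge e^{-2x}$ on $[0,1/2]$, the product of $1-x_B$ over all $B$ sharing a variable with $A$ is at least $e^{-2\delta|\var(A)|}$. So the general local lemma \cite[Lemma~5.1.1]{as} applies.
\end{proof}

The second part of the next lemma is due to Dixon \cite{dixon}.

\begin{lem}
\label{lem:order}
Let $\Gamma$ be a permutation group of degree $n\ge1$.
\begin{enumerate}[label=(\roman*)]
\item If all prime divisors of $|\Gamma|$ are at most $\Delta$, then $|\Gamma|\le 2^{\Delta n}$.
\item If $\Gamma$ is nilpotent, then $|\Gamma|\le 2^{n-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The $p$-part of $n!$ is at most $p^{(n-1)/(p-1)}\le 2^{n-1}$, which gives (i). For (ii) we may assume that $\Gamma$ is transitive. Then it is the product of its Sylow subgroups in product action. Their degrees $n_i$ have product $n$, so $\sum(n_i-1)\le n-1$.
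\end{proof}

The following observation replaces all assumptions on growth. It says that the centre of a ball can be found from any interior vertex by a few choices inside the ball.

\begin{lem}
\label{lem:chain}
Let $u,x$ be vertices of a graph and let $r>d(u,x)$ be an integer. There are vertices $u=u_0,\dots,u_j=x$ with $j\le 1+\log r$ such that
\[
d(u_i,u_{i+1})\le 2^i\quad\text{and}\quad d(u_i,x)+2^i\le r\qquad(0\le i<j).
\]
Consequently, given $u$, $N\ge2$ and $r\le N$, at most $N^{2+\log N}$ vertices $x$ satisfy $d(u,x)<r$ and $|B(x,r)|\le N$.
\end{lem}

\begin{proof}
On a geodesic from $u$ to $x$, let $u_i$ be the vertex at distance $2^i-1$ from $u$, as long as it exists. Finish the sequence with $x$. For the second statement, note that $u_{i+1}$ lies in $B(u_i,2^i)\subseteq B(x,r)$. So there are at most $N$ choices at each step.
\end{proof}

\begin{lem}
\label{lem:sparse}
Let $Z$ be a union of sets of size at most $b$ whose pairwise distances exceed $L$. If $A$ is a finite connected set of at least $L$ vertices, then $|A\cap Z|\le 2b|A|/L$.
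\end{lem}

\begin{proof}
Pick a vertex of $A$ in each of the sets that $A$ meets. The balls of radius $L/2$ around these vertices are disjoint, and each contains at least $L/2$ vertices of $A$.
\end{proof}

Finally, we recall Babai's main technical result \cite[Theorem~1.2]{babai}, in the formulation of \cite[Section~2]{lehner}.

\begin{thm}[Babai]
\label{thm:babai}
Let $U_1,U_2,\dots$ be disjoint finite sets. Let $\Gamma$ be a permutation group on their union which preserves each $U_i$ and satisfies $\Gamma_{(U_{i+1})}\le\Gamma_{(U_i)}$ for all $i$. Then some subset of the union has trivial setwise stabiliser.
\end{thm}

\begin{lem}
\label{lem:finitebabai}
For every $f\colon\mathbb N\to\mathbb N$ there is an $n$ with the following property. Let $U_1,\dots,U_n$ be disjoint sets with $|U_i|\le f(i)$. Let $\Gamma$ act on each of them, with $\Gamma_{(U_{i+1})}\le\Gamma_{(U_i)}$ for $i<n$. Then there is $A\subseteq U_1\cup\dots\cup U_n$ whose setwise stabiliser fixes $U_1$ pointwise.
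\end{lem}

\begin{proof}
Assume that there are counterexamples for all $n$, and regard them as permutation groups. There are finitely many for each $n$ up to isomorphism, and deleting $U_n$ from a counterexample gives a counterexample. K\H onig's lemma yields an infinite sequence of counterexamples, each extending the previous one.

By Theorem~\ref{thm:babai}, their inverse limit $\Gamma$ has a set $A$ with trivial stabiliser. For every $n$, some element of $\Gamma$ preserves $A\cap(U_1\cup\dots\cup U_n)$ and moves a point of $U_1$. As $\Gamma$ is compact, these elements have an accumulation point. It preserves $A$ and is non-trivial, a contradiction.
\end{proof}

\section{Proof of the main result}

Let $G$ be a connected graph with maximum degree at most $\Delta$ and at least $m$ vertices. The constant $m$ will be chosen last, large compared with all other constants. The assumption on the motion is not needed before Lemma~\ref{lem:cut}.

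\paragraph{Flags.}
Put
\[
k=\Delta+4,\qquad \rho=24\Delta,\qquad L=4\rho+24\Delta^{2\rho+2},
\]
and note that $k+1\le\rho$. Let $S$ be a maximal set of vertices with pairwise distances greater than $L$. For $s\in S$, call $B(s,\rho)$ the \emph{core} of $s$ and $B(s,\rho+k+1)$ its \emph{flag}. Let $X$ be the union of the cores and $F$ the union of the flags. The cores are the components of $G[X]$.

We shall assign a word $\omega(s)\in\{0,1\}^k$ to each $s\in S$ and colour its flag as follows. The core gets colour $1$, and the vertices at distance $1$ from the core get colour $0$. For $1\le i\le k$, the vertices at distance $i+1$ from the core are coloured with the $i$-th letter of $\omega(s)$. Such vertices exist because $|V|\ge m$. We also give each vertex in the core of $s$ the \emph{mark} $\omega(s)$, and leave all other vertices unmarked. Marks are an auxiliary notion, and an isomorphism of \emph{marked balls} need not preserve colours.

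Call a $2$-colouring of $G$ \emph{safe} if it extends the colouring of the flags and every vertex outside $X$ is within distance $\rho$ of a vertex of colour $0$. The latter condition holds automatically for vertices in or adjacent to a flag.

In a safe colouring, $X$ is the union of all balls of radius $\rho$ which are entirely coloured $1$. Indeed, such a ball has its centre in a core, and it cannot cross the layer of colour $0$ around that core. Hence the mark of a vertex $v$ can be read off from the coloured ball $B(v,5\rho)$. It follows that
\begin{equation}
\label{eq:decode}
\parbox{0.82\textwidth}{in a safe colouring, an isomorphism of coloured balls of radius $r+5\rho$ restricts to an isomorphism of marked balls of radius $r$.}
\end{equation}

\begin{lem}
\label{lem:marks}
There are a constant $d_0\ge\rho$ and a choice of the words $\omega(s)$ such that, whenever $d(x,y)\ge d_0$, the marked balls of radius $\lfloor(d(x,y)-1)/2\rfloor$ around $x$ and $y$ are not isomorphic.
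\end{lem}

\begin{proof}
Choose the words independently and uniformly at random. Let $d(x,y)\ge d_0$ and $r=\lfloor(d(x,y)-1)/2\rfloor$, and let $A_{xy}$ be the event that the marked balls $B(x,r)$ and $B(y,r)$ are isomorphic. These balls are disjoint. We only need to consider pairs for which some isomorphism between them respects membership in $X$.

Call a core \emph{inner} for $x$ if it is contained in $B(x,r-1)$. The inner cores are the components of $X\cap B(x,r)$ containing no vertex at distance $r$ from $x$. So every isomorphism respecting $X$ takes the inner cores of $x$ to those of $y$. Let $n$ be their number. We replace $A_{xy}$ by the larger event that some such isomorphism matches the words of all inner cores. This event depends on $2n$ words.

The bijections between inner cores which arise in this way form a coset of a permutation group of degree $n$. This group is induced by automorphisms of $B(x,r)$ fixing $x$. An automorphism of prime order greater than $\Delta$ which fixes a vertex also fixes its neighbours, so no such prime divides the order of the group. Lemma~\ref{lem:order}(i) gives
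\[
\Pr(A_{xy})\le 2^{\Delta n}2^{-kn}=2^{-4n}.
\]

Every vertex of $B(x,r-L-\rho-1)$ is within distance $L$ of some $s\in S$, and the core of this $s$ is inner. So for large $d_0$ and $C=\Delta^{2L+\rho+2}$ we have
\[
r\le |B(x,r)|=|B(y,r)|\le Cn .
\]

Now fix $s$ and $n$, and count the events depending on $\omega(s)$. We may assume that the core of $s$ is inner for $x$. There are at most $N=Cn$ choices for $r$, and then at most $N^{2+\log N}$ choices for $x$ by Lemma~\ref{lem:chain}. Some vertex $u\in B(x,r+3)$ satisfies $d(u,y)<r$. There are at most $\Delta^4N$ choices for $u$, and then at most $N^{2+\log N}$ for $y$. Thus there are at most $\Delta^4N^{6+2\log N}$ such events. The series
\[
\sum_n \Delta^4(Cn)^{6+2\log(Cn)}\,2^{-4n}e^{2n}
\]
converges, and only terms with $n\ge r/C\ge (d_0-2)/(2C)$ occur. So Lemma~\ref{lem:lll} applies with $\delta=1/2$ if $d_0$ is large enough.
\end{proof}

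\paragraph{Classes.}
Fix words as in Lemma~\ref{lem:marks}. Write $u\equiv v$ if $d(u,v)<d_0$ and the marked balls of radius $d_0$ around $u$ and $v$ are isomorphic. This is an equivalence relation. Indeed, if $u\equiv v\equiv w$, then $d(u,w)<2d_0$, and Lemma~\ref{lem:marks} forces $d(u,w)<d_0$. Its \emph{classes} have at most $M=\Delta^{d_0}$ elements. Labels are constant on classes, and $F$ is a union of classes. Put $\ell=\lceil\log M!\rceil$.

Join two classes if there is an edge between them. Distances between classes always refer to the resulting graph, which has maximum degree at most $M\Delta$. At most $\beta(j)=(M\Delta)^{j+1}$ classes are within distance $j$ of a class $Q$. Let $N_j(Q)$ be their union, and call $N_j(Q)\setminus N_{j-1}(Q)$ the \emph{$j$-th layer} around $Q$. Every vertex of $N_j(Q)$ is within distance $(j+1)d_0$ of every vertex of $Q$.

A \emph{local automorphism of radius $j$ at $Q$} is an automorphism of $G[N_j(Q)]$ which fixes each class setwise.

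\begin{lem}
\label{lem:localaut}
Consider a safe colouring and an isomorphism $\varphi\colon B(x,r)\to B(y,r)$ of coloured balls, where $d(x,y)<d_0$ and $r\ge(j+2)d_0+5\rho$. Then $\varphi$ restricts to a local automorphism of radius $j$ at the class of $x$.
\end{lem}

\begin{proof}
It suffices to show that $\varphi v\equiv v$ whenever $d(x,v)\le(j+1)d_0$. We use induction on $d(x,v)$. By \eqref{eq:decode}, the marked balls of radius $d_0$ around $v$ and $\varphi v$ are isomorphic. Moreover $d(v,\varphi v)\le d_0+1$. This holds by assumption if $v=x$, and otherwise by the induction hypothesis for a neighbour of $v$. Lemma~\ref{lem:marks} now gives $d(v,\varphi v)<d_0$.
\end{proof}

From now on we assume that $G$ has motion at least $m$. All radii $j$ considered below are bounded by a constant, so we may assume that $|N_j(Q)|<m$. In particular, all layers that we consider are non-empty.

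\begin{lem}
\label{lem:cut}
Let $g$ be a local automorphism of radius $j\ge1$ at $Q$. Every component of the subgraph induced by the vertices moved by $g$ meets the $j$-th layer.
\end{lem}

\begin{proof}
Assume that some component is contained in $N_{j-1}(Q)$, and let $U$ be the union of its images under the powers of $g$. Every neighbour of $U$ outside $U$ lies in $N_j(Q)$ and is fixed by $g$. So the map which agrees with $g$ on $U$ and with the identity elsewhere is an automorphism of $G$. It is non-trivial and moves fewer than $m$ vertices, a contradiction.
\end{proof}

We next show that any one class can be fixed pointwise by colouring a bounded region, without endangering safety.

\begin{lem}
\label{lem:gadget}
There is a constant $R_1$ such that, for every class $Q$, the set $N_{R_1}(Q)$ has a $2$-colouring with the following properties.
\begin{enumerate}[label=(\roman*)]
\item It agrees with the colouring of the flags.
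\item Each of its vertices is within distance $1$ of $F$ or of a vertex of colour $0$.
\item Every colour preserving local automorphism of radius $R_1$ at $Q$ fixes $Q$ pointwise.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n$ be given by Lemma~\ref{lem:finitebabai} for $f(i)=M\beta(5\rho i)$, and put $R_1=5\rho n$. We work in $G[N_{R_1}(Q)]$. Let $\Gamma$ be the group of local automorphisms of radius $R_1$ at $Q$. Among the $\Gamma$-orbits which neither meet $F$ nor are adjacent to it, choose a maximal family of pairwise non-adjacent ones. Let $Z$ be their union. As $\Gamma$ preserves $F$ and $Z$, every vertex is within distance $1$ of $F\cup Z$. A connected subset of $F\cup Z$ lies in one flag or in one class, so it meets at most $4\rho+1$ layers.

For $1\le i\le n$, let $U_i$ consist of the vertices outside $F\cup Z$ in the layers $5\rho(i-1)+1,\dots,5\rho i$. These sets are $\Gamma$-invariant. If $g\in\Gamma$ fixes $U_i$ pointwise, then no path of moved vertices can cross these $5\rho$ layers. By Lemma~\ref{lem:cut}, $g$ then fixes $N_{5\rho(i-1)}(Q)$ pointwise. Hence $\Gamma_{(U_{i+1})}\le\Gamma_{(U_i)}$ and $\Gamma_{(U_1)}\le\Gamma_{(Q)}$.

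Take $A$ as in Lemma~\ref{lem:finitebabai}. Colour $A$ with $1$, and all other vertices outside $F$ with $0$. Then $Z$ has colour $0$, which gives (ii). A colour preserving element of $\Gamma$ preserves $A$, which gives (iii).
\end{proof}

\paragraph{Nilpotent groups.}
Put $b=M\beta(R_1)$ and $L'=2R_1+24\Delta b$. We can only afford to apply Lemma~\ref{lem:gadget} to a sparse set of classes. The next lemma shows that this is enough to simplify the symmetries of every class.

\begin{lem}
\label{lem:nilpotent}
There are a constant $R_2$, a set $\Sigma$ of classes with pairwise distances greater than $L'$, and a nilpotent group $P_Q\le\Sym(Q)$ for every class $Q$, such that the following holds. If a local automorphism of radius $R_2+j$ at $Q$ fixes pointwise every class of $\Sigma$ in its domain, then it induces an element of $P_{Q'}$ on every class $Q'\subseteq N_j(Q)$.
\end{lem}

\begin{proof}
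Let $R=16\ell\beta(L')$. We start with $P_Q=\Sym(Q)$ for all $Q$, and shrink these groups while recording certain sets of classes. The set $\Sigma$ is only chosen afterwards.

We first describe how a single class $Q$ is processed. Let $\Gamma$ be the group of those local automorphisms of radius $R$ at $Q$ which induce an element of the current group $P_{Q'}$ on each class $Q'$ in their domain. If $\Gamma^Q$ is nilpotent, replace $P_Q$ by $\Gamma^Q$ and stop. Otherwise $\Gamma$ has a non-central chief factor lying above $\Gamma_{(Q)}$. Let $\Gamma^*<\Gamma$ be its centraliser.

We claim that for $1\le i\le R$ there is a class $Q_i$ in the $i$-th layer with $\Gamma_{(Q_i)}\le\Gamma^*$. Let $Y_1,\dots,Y_h$ be the classes in this layer, and let $\Gamma_a$ be the pointwise stabiliser of $Y_1\cup\dots\cup Y_a$. The groups $\Gamma=\Gamma_0\ge\dots\ge\Gamma_h$ are normal in $\Gamma$, and $\Gamma_h\le\Gamma_{(Q)}$ by Lemma~\ref{lem:cut}. By the Jordan--H\"older theorem, our chief factor is $\Gamma$-isomorphic to one lying between $\Gamma_a$ and $\Gamma_{a-1}$ for some $a$. Since
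\[
[\Gamma_{a-1},\Gamma_{(Y_a)}]\le\Gamma_{a-1}\cap\Gamma_{(Y_a)}=\Gamma_a ,
\]
it is centralised by $\Gamma_{(Y_a)}$. This proves the claim.

Record the set $T=\{Q_1,\dots,Q_R\}$, and replace each $P_{Q_i}$ by $(\Gamma^*)^{Q_i}$. This is a proper subgroup of $\Gamma^{Q_i}\le P_{Q_i}$, because $\Gamma_{(Q_i)}\le\Gamma^*\ne\Gamma$. Now recompute $\Gamma$ and repeat. As the groups shrink strictly, the processing of $Q$ terminates.

Partition the classes into $\beta(2R)$ families such that distinct classes in one family are at distance greater than $2R$. We use one round for each family and process all its members simultaneously. They do not interfere with each other. At the end every $P_Q$ is nilpotent. Moreover, each class belongs to at most $\ell$ recorded sets, since its group shrinks every time it does.

To obtain $\Sigma$, choose one class from each recorded set, independently and uniformly at random. For distinct recorded sets $T,T'$ and classes $Q\in T$, $Q'\in T'$ at distance at most $L'$, consider the event that $Q$ is chosen from $T$ and $Q'$ from $T'$. It has probability $R^{-2}$, and at most $R\ell\beta(L')$ such events involve a given $T$. As $e^2\ell\beta(L')/R<1/2$, Lemma~\ref{lem:lll} gives a choice avoiding all of them. Let $\Sigma$ be the set of chosen classes.

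Finally, put $R_2=2R\beta(2R)$ and let $g$ be a local automorphism as in the statement. We show by induction that after round $i$, it induces an element of the current $P_{Q'}$ on every class $Q'$ within distance $R_2+j-2Ri$ of $Q$. If $P_{Q'}$ changes in round $i$, then it does so while a class $Q''$ within distance $R$ of $Q'$ is processed. By the induction hypothesis, the restriction of $g$ to $N_R(Q'')$ belongs to the group $\Gamma$ at the start of this processing. Whenever a set $T$ is recorded, $g$ fixes one of its classes pointwise, so the restriction belongs to $\Gamma^*$. It therefore respects the new groups and belongs to the recomputed $\Gamma$. This completes the induction.
\end{proof}

For each $Q\in\Sigma$, colour $N_{R_1}(Q)$ as in Lemma~\ref{lem:gadget}. These regions are disjoint. Among the vertices which are still uncoloured, choose a maximal set with pairwise distances greater than $\rho$, and colour it with $0$. Call all vertices coloured so far \emph{precoloured}. Every extension of this precolouring to $V$ is safe.

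The precoloured vertices are of three kinds:
\begin{itemize}
\item flags, of size at most $\Delta^{2\rho+1}$ and at distances greater than $L-4\rho$,
\item regions $N_{R_1}(Q)$, of size at most $b$ and at distances greater than $L'-2R_1$,
\item single vertices at distances greater than $\rho$.
\end{itemize}
By Lemma~\ref{lem:sparse}, each kind makes up at most a fraction $1/(12\Delta)$ of a large connected set. More precisely,
\begin{equation}
\label{eq:sparse}
\parbox{0.82\textwidth}{a connected set of $n\ge L+L'$ vertices contains at most $n/(4\Delta)$ precoloured vertices.}
\end{equation}

\paragraph{Witnesses.}
Let $\Pi=\prod_Q P_Q$, acting on $V$. Its elements need not be automorphisms of $G$. Let $t\ge L+L'$ be a constant to be chosen below.

Let $w$ be an automorphism of a finite induced subgraph $G[W]$, all of whose cycles have the same prime length $p$. Two cycles of $w$ are \emph{linked} if there is both an edge and a non-edge between them. In that case every vertex of either cycle has a neighbour in the other. So the \emph{link graph} on the cycles has maximum degree at most $\Delta$. A cycle $\xi$ is \emph{closed} if $W$ contains every vertex of $G$ outside $\xi$ which has both a neighbour and a non-neighbour in $\xi$. We call $w$ a \emph{witness} if
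\begin{enumerate}[label=(W\arabic*)]
\item $w$ is the restriction of an element of $\Pi$,
\item the number $n$ of its cycles satisfies $t\le n\le(\Delta+1)t$, and
\item there are a cycle $\xi$ and an integer $1\le r\le t$ such that, in the link graph, all cycles are within distance $r$ of $\xi$, and those at distance less than $r$ are closed.
\end{enumerate}
By (W1), every cycle lies in one class, and so $p\le M$.

\begin{lem}
\label{lem:findwitness}
Let $g$ be a local automorphism of radius $(\ell+1)(t+1)$ at $Q$ which moves a vertex of $Q$ and induces an element of $P_{Q'}$ on each class $Q'$ in its domain. Then some power of $g$ restricts to a witness.
\end{lem}

\begin{proof}
For $0\le i\le\ell+1$, let $o_i$ be the order of $g$ on $N_{i(t+1)}(Q)$. Each $o_i$ divides the next, all divide $M!$, and $o_0\ge2$. Hence $o_i=o_{i+1}$ for some $i\le\ell$. Let $p$ be a prime dividing $o_i$, put $j=(i+1)(t+1)$, and let $h$ be the restriction of $g^{o_i/p}$ to $N_j(Q)$. Then $h$ has order $p$ and a non-trivial cycle $\xi\subseteq N_{j-t-1}(Q)$.

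Consider the link graph on the non-trivial cycles of $h$. Linked cycles lie in equal or adjacent classes. So every cycle $\xi'$ within distance $t$ of $\xi$ lies in $N_{j-1}(Q)$. A vertex outside $\xi'$ with both a neighbour and a non-neighbour in $\xi'$ thus lies in $N_j(Q)$. It is moved by $h$, and its cycle is linked to $\xi'$.

Assume that the component of $\xi$ has fewer than $t$ cycles, and let $U$ be their union. Every vertex outside $U$ is adjacent to all or none of the vertices of each of these cycles. So $h|_U$, extended by the identity, is a non-trivial automorphism of $G$. It moves fewer than $m$ vertices, a contradiction.

Hence there is a least $r$ such that the ball of radius $r$ around $\xi$ has at least $t$ cycles. We have $1\le r\le t$, and the ball has at most $(\Delta+1)t$ cycles. The restriction of $h$ to their union is a witness.
\end{proof}

\begin{lem}
\label{lem:nowitness}
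If the constant $t$ is large enough, then the precolouring extends to a $2$-colouring of $G$ which is preserved by no witness.
\end{lem}

\begin{proof}
Colour the remaining vertices independently and uniformly at random. For a witness $w$, let $A_w$ be the event that all its cycles are monochromatic. Assume that $w$ has $n$ cycles of length $p$.

Following a spanning tree of the link graph, we find a connected set containing one vertex of each cycle. Its $p$ images under the powers of $w$ are connected and partition the domain $W$. By \eqref{eq:sparse}, at most $pn/(4\Delta)$ vertices of $W$ are precoloured. A cycle with $f$ precoloured vertices is monochromatic with probability at most $2^{f-(p-1)}$. Hence
\begin{equation}
\label{eq:prob}
\Pr(A_w)\le 2^{-(p-1)n+pn/(4\Delta)}.
\end{equation}
We fix a vertex $y$ and bound the sum of these probabilities over all witnesses with $y\in W$. To do so, we reveal $w$ gradually.

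Assume that some cycles of $w$ are known, including a closed cycle $(x_0,\dots,x_{p-1})$. We \emph{expand} this cycle, that is, we reveal all cycles linked to it, as follows. Since $p$ is prime, every non-empty proper subset of $\mathbb Z_p$ has $p$ distinct translates. From each family of translates pick one set $I$ containing $0$, and treat these sets in turn. For $a\in\mathbb Z_p$, let $D_a$ be the set of vertices outside the known cycles whose neighbourhood in the given cycle is $\{x_i\colon i\in I+a\}$.

The sets $D_a$ are disjoint and determined by what is known. They lie in $W$ because the cycle is closed, and $wD_a=D_{a+1}$. Their common size $d$ is at most $\Delta$, as $D_0$ consists of neighbours of $x_0$. If $d\ge1$, we make a \emph{step} and reveal $w$ on their union. This adds $d$ cycles.

The setwise stabiliser of $D_a$ in $\Pi$ induces a nilpotent group on $D_a$. By (W1) and Lemma~\ref{lem:order}(ii), there are at most $2^{d-1}$ possibilities for $w|_{D_a}$. Since $w^p$ is the identity, the restrictions to $D_0,\dots,D_{p-2}$ determine the last one. So the step has at most
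\begin{equation}
\label{eq:branch}
2^{(p-1)(d-1)}
\end{equation}
outcomes.

Let $\xi$ and $r$ be as in (W3). The cycle of $y$ is equal or linked to a cycle $\xi_0$ at distance less than $r$ from $\xi$. As $\xi_0$ lies in the class of $y$ or in an adjacent class, the number of possibilities for $p$ and $\xi_0$ is bounded by a constant. Apply Lemma~\ref{lem:chain} in the link graph to get $\xi_0,\dots,\xi_j=\xi$. For $i<j$, all cycles at distance less than $2^i$ from $\xi_i$ are at distance less than $r$ from $\xi$, and hence closed. Once $\xi_i$ is known, we can expand them in breadth-first order. This reveals $\xi_{i+1}$, which we specify by its position in the list of known cycles. Having reached $\xi$, we expand all cycles at distance less than $r$ from it, and thereby reveal all of $w$.

Call $p$, $\xi_0$, $j$, $r$ and the $j$ positions the \emph{advice}. As $j\le1+\log t$ and $n\le(\Delta+1)t$, there are $t^{O(\log t)}$ possibilities for the advice. Fix one of them, and break all ties using a fixed ordering of $V$. The procedure is then a decision tree which branches only at steps, and each leaf determines a witness.

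Give a leaf reached by steps of sizes $d_1,\dots,d_\sigma$ the weight $\prod_i2^{-(p-1)(d_i-1)}$. By \eqref{eq:branch}, the weights of all leaves sum to at most $1$. We have $n=1+\sum_i d_i$, and so $\sigma+1\ge n/\Delta$. Using $p-1\ge p/2$, we see that the bound in \eqref{eq:prob} is the weight of the leaf multiplied by
\[
2^{-(p-1)(\sigma+1)+pn/(4\Delta)}\le 2^{-pn/(4\Delta)}\le 2^{-t/(2\Delta)} .
\]
Summing over the leaves and the advice gives
\[
\sum_{w\colon y\in W}\Pr(A_w)\le t^{O(\log t)}\,2^{-t/(2\Delta)},
\]
where the implied constant depends only on $\Delta$.

Each event depends on at least one and at most $N=M(\Delta+1)t$ variables. For large $t$ the last sum is at most $1/(2eN)$, so Lemma~\ref{lem:lll} applies with $\delta=1/(2N)$.
\end{proof}

It remains to put the pieces together. We restate the result for convenience.

\begingroup
\def\thethm{\ref{thm:main}}
\begin{thm}
For every $\Delta$ there is a constant $m$ such that every connected graph with maximum degree at most $\Delta$ and motion at least $m$ has a $2$-colouring which $m$-separates any two distinct vertices.
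\end{thm}
\addtocounter{thm}{-1}
\endgroup

\begin{proof}
The constants were chosen in the order $k,\rho,L,d_0,M,R_1,L',R_2,t$, and none of them depends on $m$. Put $J=R_1+R_2+(\ell+1)(t+1)$, and let $m$ be an integer larger than $M\beta(J)$ and $(J+2)d_0+5\rho$.

If $G$ has fewer than $m$ vertices, then $\Aut G$ is trivial and every ball of radius at least $m$ is the whole graph. So any colouring will do. Otherwise take the colouring from Lemma~\ref{lem:nowitness}, which is safe. Assume that $\varphi$ is an isomorphism between the coloured balls of radius $d(x,y)/2+m$ around distinct vertices $x$ and $y$.

By \eqref{eq:decode} and Lemma~\ref{lem:marks} we have $d(x,y)<d_0$. By Lemma~\ref{lem:localaut}, $\varphi$ restricts to a colour preserving local automorphism of radius $J$ at the class $Q$ of $x$. By Lemma~\ref{lem:gadget}(iii), it fixes pointwise every class of $\Sigma$ within distance $J-R_1$ of $Q$. By Lemma~\ref{lem:nilpotent}, it induces an element of $P_{Q'}$ on every class $Q'$ within distance $(\ell+1)(t+1)$ of $Q$.

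Since $\varphi$ moves $x$, Lemma~\ref{lem:findwitness} shows that a power of this local automorphism restricts to a witness. This witness preserves the colouring, contrary to Lemma~\ref{lem:nowitness}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
A colouring which $m$-separates any two distinct vertices is distinguishing. Whether $x$ and $y$ are $m$-separated depends only on a finite ball around $x$, so the property passes to all limits. For the same reason, the set of $2$-colourings with this property is closed in $\{0,1\}^V$. It is invariant under $\Aut G$, and non-empty by Theorem~\ref{thm:main}.
\end{proof}

\section{A general bound}

The first stage of the proof made no use of the motion, and the other two allowed labels on the vertices. These two observations give our result for arbitrary graphs with bounded degrees.

\begingroup
\def\thethm{\ref{thm:general}}
\begin{thm}
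For every $\Delta$ there is a constant $m$ such that the following hold for every connected graph $G$ with maximum degree at most $\Delta$.
\begin{enumerate}[label=(\roman*)]
\item There is a $2$-colouring which $m$-separates any two vertices at distance at least $m$.
\item If some $q$-colouring is preserved by no non-trivial automorphism moving fewer than $m$ vertices, then there is a $2q$-colouring which $m$-separates any two distinct vertices.
\end{enumerate}
\end{thm}
\addtocounter{thm}{-1}
\endgroup

\begin{proof}
Take $m$ as in Theorem~\ref{thm:main}. In (i) there is nothing to prove if $G$ has fewer than $m$ vertices. Otherwise colour the flags using the words from Lemma~\ref{lem:marks}, and give all other vertices colour $0$. This colouring is safe. By \eqref{eq:decode}, it $m$-separates any two vertices at distance at least $d_0$.

For (ii), regard the given $q$-colouring as a labelling. The labelled graph has motion at least $m$, so Theorem~\ref{thm:main} provides a $2$-colouring of it. Now colour each vertex by the pair consisting of its label and its colour.
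\end{proof}

\begin{rmk}
\label{rmk:sharp}
The radius in Theorems~\ref{thm:main} and~\ref{thm:general} is asymptotically best possible for large $\Delta$. Let $\Delta\ge4$, and attach a ray to every vertex of the $(\Delta-1)$-regular tree. The resulting tree has maximum degree $\Delta$ and no leaves, so it has infinite motion.

Consider any $2$-colouring. On each attached ray, take the vertex at distance $n$ from the point of attachment. The ball of radius $n-1$ around it is a path with $2n-1$ vertices, which has fewer than $2^{2n}$ colourings. Let $j=\lceil 2n/\log(\Delta-2)\rceil$. At least $(\Delta-2)^j\ge2^{2n}$ rays are attached within distance $j$ of a given vertex of the regular tree. So two distinct vertices at distance at most $2n+2j$ have isomorphic coloured balls of radius $n-1$.

Letting $n\to\infty$, we see that a radius of the form $\alpha\,d(x,y)+m$ can only suffice if
\[
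\alpha\ge\frac{1}{2+4/\log(\Delta-2)} .
\]
The right-hand side tends to $1/2$ as $\Delta\to\infty$.
\end{rmk}

\end{document}
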